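\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Special biserial algebras are $g$-tame: an elementary proof]
{Complete special biserial algebras are $g$-tame:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki and Yurikusa proved that the $g$-vector fan of a complete special biserial
algebra is dense. We give a short proof starting from the definitions. A generic
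real vector determines a piecewise translation of finitely many lines. Almost all
of its orbits lie in finitely many strips, and the strips give a two-term presilting
complex whose cone contains the vector. No classification of modules or
morphisms is needed.
\end{abstract}

\maketitle

\section{Introduction}

Special biserial algebras include gentle algebras and Brauer graph algebras, and
are among the best understood algebras of tame representation type \cite{BR,WW}.
This paper is concerned with their two-term silting theory, in the complete setting
where they may be infinite dimensional.

Let $k$ be a field and $A$ a module-finite $k[[z]]$-algebra with indecomposable
projective right modules $P_1,\ldots,P_n$. The homotopy category $\Kb(\proj A)$ is
Krull--Schmidt. A two-term complex $T=[T^{-1}\to T^0]$ in it is \emph{presilting}
if $\Hom_{\Kb(\proj A)}(T,T[1])=0$. Its \emph{$g$-vector} $g(T)\in\Z^n$ is the class
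$[T^0]-[T^{-1}]$ written in the basis $[P_1],\ldots,[P_n]$, and $C(T)\subseteq\R^n$
is the cone spanned by the $g$-vectors of its indecomposable direct summands.
Let $|\mathcal F(A)|$ be the union of $C(T)$ over all two-term presilting complexes
$T$. It makes no difference whether $T$ is required to be basic. Following \cite{AY},
$A$ is called \emph{$g$-tame} if $|\mathcal F(A)|$ is dense in $\R^n$.
Our aim is a simple proof of the main theorem of Aoki and Yurikusa.

\begin{theorem}[\cite{AY}]\label{main}
If $A$ is a complete special biserial algebra, then $A$ is $g$-tame.
\end{theorem}

Call $\theta\in\R^n$ \emph{generic} if $\sum_i d_i\theta_i\neq0$ for every non-zero
$d\in\Z_{\ge0}^n$. The generic vectors form the complement of countably many
hyperplanes, so they are dense. Hence it is enough to prove the following.

\begin{theorem}\label{generic}
If $A$ is a complete special biserial algebra, then $|\mathcal F(A)|$ contains
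every generic vector.
\end{theorem}

Given a generic $\theta$, we walk on the quiver of $A$ while keeping track of a real
number, the height. Passing through a vertex $i$ adds $\theta_i$ to the height.
Arrows are traversed forwards when the height is positive and backwards when it is
negative. The walks which change direction only finitely often come in parallel
families, called strips. A strip $S$ has a width $\lambda_S>0$, an integer vector
$g(S)$, and a two-term complex $T_S$ with $g(T_S)=g(S)$. Theorem \ref{generic}
is the combination of the next two results.

\begin{theorem}\label{sum}
There are at most $2n$ strips, and $2\theta=\sum_S\lambda_S\,g(S)$.
\end{theorem}

\begin{theorem}\label{presilt}
The complex $\bigoplus_S T_S$ is presilting.
\end{theorem}

The first follows from a count of lengths and the connectedness of a half-line.
The second is a single induction with explicit homotopies. Neither proof quotes a
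result from representation theory, surface topology or dynamics.

Let us compare this with the earlier proofs. The proof in \cite{AY} approximates
closed curves on a surface by iterated Dehn twists of arcs. It passes to algebra by
the classification of string and band modules \cite{BR,WW}, the basis of morphisms
in \cite{ALP}, and Kimura's reduction to finite dimensional algebras \cite{Kimura}.
Plamondon and Yurikusa \cite{PY} proved that all finite dimensional tame algebras
are $g$-tame, using generic decompositions of $g$-vectors, Crawley-Boevey's theorem
\cite{CB} and an algebraic version of Dehn twists. With \cite{Kimura,WW}, this also
gives Theorem \ref{main}. They mention a further proof for special biserial algebras
by Asai, Demonet and Iyama, which we have not seen. Asai \cite{Asai} showed that the
complement of $|\mathcal F(A)|$ lies in hyperplanes orthogonal to dimension vectors,
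so the statement of Theorem \ref{generic} is essentially his. His proof determines
the purely non-rigid region and shows that special biserial algebras are closed
under $\tau$-tilting reduction. What we contribute is the direct proof.

Several of its ideas have precedents. Walks and their peaks and valleys are standard
in string combinatorics \cite{BR,PPP}. Our rule for walking is a real version of the
gluing of laminations in \cite{AY}, and is close in spirit to Berggren's flow
algorithm \cite{Berggren}; the density statement in that paper is deduced from
$g$-tameness. Genericity plays the role of Keane's condition for interval exchanges
\cite{Keane}. Proposition \ref{fill} is a combinatorial analog of the horizontal
strip decomposition of a saddle-free quadratic differential \cite[Section 3]{BS},
and one step of its proof is the usual Poincar\'e recurrence argument. Sliding a
map along two strings by homotopies is the idea behind the quasi-graph maps
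of \cite{ALP}.

Section \ref{prel} defines walks, and Section \ref{example} illustrates them.
The combinatorial part, Theorem \ref{sum}, is proved in Section \ref{strips}.
Section \ref{rep} contains the algebraic part and concludes the proof.

\section{Preliminary}\label{prel}

\subsection{Complete special biserial algebras}

Let $Q$ be a finite quiver with set of arrows $Q_1$. An arrow $\alpha$ goes from
$s(\alpha)$ to $t(\alpha)$, and paths are composed from left to right. Let $I$ be an
ideal of $kQ$ and $\overline I$ its closure in the complete path algebra
$\widehat{kQ}$.

\begin{definition}
The algebra $A=\widehat{kQ}/\overline I$ is \emph{complete special biserial} if
\begin{enumerate}
\item[(a)] every vertex has at most two incoming and at most two outgoing arrows;
\item[(b)] for each arrow $\alpha$, at most one arrow $\beta$ satisfies
$\alpha\beta\notin I$, and at most one arrow $\gamma$ satisfies
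$\gamma\alpha\notin I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{normal}
The presentation $(Q,I)$ of $A$ can be chosen so that each vertex $i$ has $e_i\ne0$
in $A$ and has exactly two incoming and two outgoing arrows. There is then a
permutation $\sigma$ of $Q_1$ such that $s(\sigma\alpha)=t(\alpha)$, and
$\alpha\beta=0$ in $A$ whenever $\beta\neq\sigma\alpha$.
\end{lemma}

\begin{proof}
Delete the vertices with $e_i=0$ in $A$. The total numbers of missing incoming and
missing outgoing arrows are equal, so we can add arrows until none is missing.
We put the new arrows in $I$. These operations preserve $A$, (a) and (b).
At each vertex, the pairs $(\alpha,\beta)$ with $\alpha\beta\notin I$ form a partial
matching between the two incoming and the two outgoing arrows. Extend it to a
bijection $\alpha\mapsto\sigma\alpha$.
\end{proof}

For the rest of the paper, we fix such $Q$ and $\sigma$, with vertices $1,\ldots,n$,
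and a generic vector $\theta\in\R^n$. A \emph{$\sigma$-path} is a path
$\alpha\,(\sigma\alpha)\cdots(\sigma^{m-1}\alpha)$ with $m\ge1$. We write $m_\alpha$
for the size of the $\sigma$-orbit of $\alpha$.

\subsection{Steps and walks}

Let $X:=Q_1\times(\R\setminus\{0\})$. This is a disjoint union of open half-lines,
with Lebesgue measure $\mu$. An element $x=(\alpha,a)$ of $X$ is a \emph{step} of
\emph{height} $a$. It goes from $s(\alpha)$ to $t(\alpha)$ if $a>0$, and from
$t(\alpha)$ to $s(\alpha)$ if $a<0$.

\begin{definition}
A step $y=(\beta,b)$ \emph{follows} a step $x=(\alpha,a)$ at a vertex $i$ if $x$ ends
at $i$, $y$ starts at $i$,
\[
b=a+\theta_i,\qquad\text{and}\qquad
\begin{cases}
\beta=\sigma\alpha&\text{if } a,b>0,\\
\beta=\sigma^{-1}\alpha&\text{if } a,b<0,\\
\beta\neq\alpha&\text{if } ab<0.
\end{cases}
\]
In the last case, $(x,y)$ is a \emph{turn} at $i$. It is a \emph{peak} if $a<0<b$,
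and a \emph{valley} if $a>0>b$.
\end{definition}

A peak at $i$ uses the two arrows starting at $i$, and forces $\theta_i>0$. A valley
at $i$ uses the two arrows ending at $i$, and forces $\theta_i<0$. For every turn
we have
\begin{equation}\label{sides}
|a|+|b|=|\theta_i|.
\end{equation}

A step $x$ has a unique successor $F(x)$, unless the new height would be zero, and
likewise a unique predecessor. Thus $F$ is a bijection between two cofinite subsets
of $X$. It is locally a translation, so it preserves $\mu$.

A \emph{walk} is a sequence $(F^jx)_{j\in\Z}$, all of whose terms are defined.
A \emph{forward} or \emph{backward half-walk} from $x$ is such a sequence indexed by
$j\geq0$ or by $j\le0$. A walk or half-walk is \emph{proper} if it has finitely many
turns. Up to reindexing, a step lies on at most one walk. Only countably many steps
lie on none, since their heights belong to $\sum_i\Z\theta_i$. The following
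properties are immediate.
\begin{enumerate}
\item[(W1)] Reading a walk backwards and negating its heights gives a walk. Peaks
remain peaks and valleys remain valleys.
\item[(W2)] Adding $\delta\in\R$ to all heights of a walk or half-walk $w$ gives
another one, $w+\delta$, provided that all heights keep their signs. Its turns are at
the same positions as those of $w$.
\item[(W3)] The heights along a walk are pairwise distinct, because $\theta$ is generic.
\end{enumerate}

\begin{lemma}\label{drift}
\begin{enumerate}
\item Every walk has a turn.
\item Along a proper half-walk, the absolute values of the heights tend to infinity.
\item If $|a|>L:=\sum_{\beta\in Q_1}|\theta_{t(\beta)}|$, then there is a proper
half-walk from $(\alpha,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_\alpha$ be the sum of $\theta_{t(\beta)}$ over all $\beta$ in the
$\sigma$-orbit of $\alpha$. It is non-zero since $\theta$ is generic. As long as no
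turn occurs, we have
\[
F^{\pm m_\alpha}(\alpha,a)=(\alpha,a\pm c_\alpha).
\]
This gives (2). It also gives (1), as $a+\Z c_\alpha$ contains numbers of both signs.
For (3), move in the direction for which $\pm c_\alpha$ has the sign of $a$. The next
$m_\alpha$ heights are within $L$ of $a$, so they have the sign of $a$. We arrive at
$(\alpha,a\pm c_\alpha)$ with $|a\pm c_\alpha|>L$, and can repeat the argument.
\end{proof}

\section{An example}\label{example}

Let $Q$ have arrows $\alpha_1,\alpha_2\colon1\to2$ and $\beta_1,\beta_2\colon2\to1$,
let $\sigma$ be the cycle $(\alpha_1\ \beta_1\ \alpha_2\ \beta_2)$, and let
$\theta=(\sqrt3,-1)$. Writing inverse letters for steps of negative height, the walk
through $(\alpha_1,a)$ is as follows. The omitted parts have no turns.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{range of }a&\text{walk}&\text{peaks}&\text{valleys}\\ \hline
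(0,\,2-\sqrt3)&
\cdots\beta_2^{-1}\alpha_2^{-1}\alpha_1\alpha_2^{-1}\alpha_1\alpha_2^{-1}\alpha_1\beta_1\cdots&3&2\\
(2-\sqrt3,\,\sqrt3-1)&
\cdots\beta_2^{-1}\alpha_2^{-1}\alpha_1\alpha_2^{-1}\alpha_1\beta_1\cdots&2&1
\end{array}
\]
These families are strips of widths $2-\sqrt3$ and $2\sqrt3-3$. Exchanging the
subscripts $1$ and $2$ gives the other two strips. Theorem \ref{sum} amounts to
\[
\theta=(2-\sqrt3)\,(3,-2)+(2\sqrt3-3)\,(2,-1),
\]
and the complexes attached to the two rows in Section \ref{rep} are
\[
P_2^{2}\xrightarrow{\left(\begin{smallmatrix}\alpha_1&0\\ \alpha_2&\alpha_1\\ 0&\alpha_2\end{smallmatrix}\right)}P_1^{3}
\qquad\text{and}\qquad
P_2\xrightarrow{\left(\begin{smallmatrix}\alpha_1\\ \alpha_2\end{smallmatrix}\right)}P_1^{2}.
\]

\section{Strips and proof of Theorem \ref{sum}}\label{strips}

Let $w=(\alpha_j,a_j)_{j\in\Z}$ be a proper walk. By Lemma \ref{drift}(1) and (2), it
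has a smallest positive height $a^+$ and a largest negative height $-a^-$. The
numbers $\delta$ allowed in (W2) form the interval $J:=(-a^+,a^-)$.

\begin{definition}
The \emph{strip} of $w$ is the set of all steps of the walks $w+\delta$ with
$\delta\in J$, that is,
\begin{equation}\label{strip}
S:=\bigcup_{j\in\Z}\ \{\alpha_j\}\times(a_j+J)\ \subseteq X.
\end{equation}
Its \emph{width} is $\lambda_S:=a^++a^-$, and $g(S)\in\Z^n$ is given by
\[
g(S)_i:=\#\{\text{peaks of $w$ at $i$}\}-\#\{\text{valleys of $w$ at $i$}\}.
\]
\end{definition}

The walks which meet $S$ are exactly the walks $w+\delta$, and all of them give the
same $S$, $\lambda_S$ and $g(S)$. In particular, distinct strips are disjoint.

\begin{lemma}\label{finite}
There are at most $2n$ strips. The intervals in \eqref{strip} are pairwise disjoint,
and a bounded subset of $X$ meets only finitely many of them.
\end{lemma}

\begin{proof}
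Taking $a_j=a^+$, we see that $S$ contains $\{\alpha\}\times(0,\lambda_S)$ for some
arrow $\alpha$. Disjoint strips require different arrows, and $|Q_1|=2n$.
Suppose that the $j$-th step of $w+\delta$ is the $l$-th step of $w+\delta'$. Then
these walks agree after shifting indices by $l-j$. Both have their turns at the same
finite non-empty set of positions, so $j=l$. The last claim follows from
Lemma \ref{drift}(2).
\end{proof}

Let $B_i$ be the set of second steps of turns at $i$. Explicitly,
\[
B_i=\begin{cases}
\{\alpha\mid s(\alpha)=i\}\times(0,\theta_i)&\text{if }\theta_i>0,\\
\{\alpha\mid t(\alpha)=i\}\times(\theta_i,0)&\text{if }\theta_i<0.
\end{cases}
\]
Thus $\mu(B_i)=2|\theta_i|$, and $B:=\bigcup_iB_i$ has finite measure.

\begin{proposition}\label{fill}
Let $U$ be the union of all strips. Then $\mu(X\setminus U)=0$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of steps from which there is a proper half-walk, forward or
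backward. The heights of a proper half-walk are bounded away from zero by
Lemma \ref{drift}(2), so $Y$ is open by (W2). We show that $\mu(Y\setminus U)=0$, and
then that $Y=X$.

Let $W\subseteq B$ be the set of steps which are the second step of the first turn of
a walk. The sets $F^jW$ for $j\ge0$ are pairwise disjoint. Since $F$ preserves $\mu$,
\[
\int_W\#\{j\ge0\mid F^jx\in B\}\,d\mu(x)=\sum_{j\ge0}\mu(F^jW\cap B)\le\mu(B)<\infty.
\]
Hence almost every step in $W$ lies on a proper walk, and
$\bigcup_{j\in\Z}F^j(W\setminus U)$ is a null set. It contains every non-proper walk
whose backward half is proper. By (W1), the non-proper walks whose forward half is
proper also lie in a null set. As only countably many steps lie on no walk, we get
$\mu(Y\setminus U)=0$. Since $Y$ is open, it follows that $Y\subseteq\overline U$,
where the closure is taken in $X$.

Conversely, let $x\in\overline U$. By Lemma \ref{finite}, $x$ is in the closure of a
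single interval of a single strip. In the above notation, we may assume that
$x=(\alpha_0,a_0+\delta)$ with $\delta\in[-a^+,a^-]$. Each number $a_j+\delta$ is
zero or has the sign of $a_j$. By (W3), it is zero for at most one $j$, and this $j$
is not $0$ because $x\in X$. So (W2) applies to at least one of the two halves of $w$,
and $x\in Y$.

Therefore $Y=\overline U$ is both open and closed. It meets each half-line of $X$ by
Lemma \ref{drift}(3), and so $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
The number of strips was bounded in Lemma \ref{finite}. All turns at $i$ are peaks if
$\theta_i>0$, and valleys if $\theta_i<0$. Hence $g(S)_i$ is zero or has the sign of
$\theta_i$, and $S\cap B_i$ consists of $|g(S)_i|$ disjoint intervals of length
$\lambda_S$. Proposition \ref{fill} gives
\[
2|\theta_i|=\mu(B_i)=\sum_S\mu(S\cap B_i)=\sum_S\lambda_S\,|g(S)_i|.
\]
Multiplying by the sign of $\theta_i$ yields the formula.
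\end{proof}

\section{Representation theory}\label{rep}

\subsection{Two-term complexes from strips}

The indecomposable projective $A$-modules are $P_i=e_iA$. We identify
$\Hom_A(P_j,P_i)$ with $e_iAe_j$, so that composition is multiplication.

\begin{lemma}\label{span}
The algebra $A$ is a module-finite $k[[z]]$-algebra. For $i\ne j$, the
$k[[z]]$-module $e_iAe_j$ is generated by the $\sigma$-paths from $i$ to $j$.
\end{lemma}

\begin{proof}
Let $p_\alpha$ be the $\sigma$-path of length $m_\alpha$ beginning with $\alpha$,
which is a cycle. As in \cite{AY}, let $z$ act as $\sum_\alpha p_\alpha$. This element
commutes with every $e_i$, and
$z\alpha=p_\alpha\alpha=\alpha p_{\sigma\alpha}=\alpha z$ in $A$, so it is central.
A path of positive length which is non-zero in $A$ is a $\sigma$-path, and hence
equals $z^lp$ for some $l\geq0$ and some $\sigma$-path $p$ of length at most $2n$.
Every element of $A$ is a convergent linear combination of paths, so both claims
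follow.
\end{proof}

Choose one walk in each strip. From now on, a turn means a turn of a chosen walk.
For a turn $u$, write $i(u)$ for its vertex and put $P_u:=P_{i(u)}$. Put
$\varepsilon_u:=1$ if $u$ is a peak and $\varepsilon_u:=-1$ if $u$ is a valley.
The arrows traversed between two consecutive turns form a $\sigma$-path from the
vertex of the peak to the vertex of the valley.

\begin{definition}
For a strip $S$ with chosen walk $w$, let
\[
T_S:=\Biggl[\ \bigoplus_{v\text{ valley of }w}P_v\longrightarrow
\bigoplus_{u\text{ peak of }w}P_u\ \Biggr].
\]
The component $P_v\to P_u$ is the $\sigma$-path between $u$ and $v$ if these turns
are consecutive, and zero otherwise.
\end{definition}

Clearly $g(T_S)=g(S)$. Write $T:=\bigoplus_ST_S=[T^{-1}\xrightarrow{d}T^0]$.

\subsection{Proof of Theorem \ref{presilt}}

We have to show that every map $T^{-1}\to T^0$ lies in the $k[[z]]$-module
\[
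H:=d\circ\End_A(T^{-1})+\End_A(T^0)\circ d
\]
of null-homotopic maps. A \emph{link} is a triple $(u,p,v)$, where $u$ and $v$ are a
peak and a valley in either order, and $p$ is a $\sigma$-path from the vertex of the
peak to the vertex of the valley. The two turns may lie on the same walk or on
different walks. Let $[u,p,v]=[v,p,u]$ be the map $T^{-1}\to T^0$ whose component
between $P_u$ and $P_v$ is $p$ and whose other components are zero. A peak and a
valley never have the same vertex. So by Lemma \ref{span}, it suffices to show that
$[u,p,v]\in H$ for every link.

Exactly one of the two steps of $u$ uses the arrow at the corresponding end of $p$,
namely the first arrow if $u$ is a peak and the last if $u$ is a valley. We call it
the \emph{$p$-side} of $u$, and write $h(u,p)$ for the absolute value of its height.
The same notation applies to $v$. For $p=\alpha_1\cdots\alpha_m$, put
$\theta(p):=\sum_{j=1}^{m-1}\theta_{t(\alpha_j)}$. The definition of a walk and (W1)
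give the following.
\begin{enumerate}
\item[$(\ast)$] Read from $u$ through its $p$-side, the walk of $u$ runs along $p$
as long as it does not turn. If it has not turned before the far end of $p$, then it
arrives there with absolute height $h(u,p)+\varepsilon_u\theta(p)$.
\end{enumerate}
Define
\[
\Delta(u,p,v):=h(u,p)+\varepsilon_u\theta(p)-h(v,p).
\]
Then $\Delta(v,p,u)=-\Delta(u,p,v)$, so we only need to treat links with
$\Delta(u,p,v)\le0$. For these we use induction on
\[
N(u,p,v):=\#\{\text{turns beyond $u$ on its $p$-side}\}
+\#\{\text{turns beyond $v$ opposite to its $p$-side}\},
\]
which is finite because the chosen walks are proper.

First, the walk read from $u$ through its $p$-side turns at or before the far end of
$p$. Indeed, if it reaches that end without turning, then by $(\ast)$,
$\Delta\le0$ and \eqref{sides}, its absolute height there is at most
$h(v,p)<|\theta_{i(v)}|$. The height has sign $\varepsilon_u$ and $\theta_{i(v)}$ has
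sign $-\varepsilon_u$, so the walk turns there.

Let $u'$ be this next turn and $p'$ the path between $u$ and $u'$. If there is a
further turn after $u'$, call it $u''$, and let $r$ be the path between $u'$ and
$u''$. Otherwise, omit the terms containing $r$ below.
\begin{itemize}
\item If $u$ is a peak, then $p=p'q$ for a path $q$, possibly of length zero. Regard
$q\colon P_v\to P_{u'}$ as an endomorphism of $T^{-1}$. Then $H$ contains
$d\circ q=[u,p,v]+(rq\colon P_v\to P_{u''})$.
\item If $u$ is a valley, then $p=qp'$ for a path $q$, possibly of length zero. Regard
$q\colon P_{u'}\to P_v$ as an endomorphism of $T^0$. Then $H$ contains
$q\circ d=[u,p,v]+(qr\colon P_{u''}\to P_v)$.
\end{itemize}
If $u''$ does not exist, we are done. If $q$ has positive length, then the second
term is zero by Lemma \ref{normal}, since $p$ is a $\sigma$-path while $p'$ and $r$
use different arrows at $u'$. So we are done in this case too.

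In the remaining case, $p'=p$ and $[u,p,v]+[v,r,u'']\in H$. The turns $u'$ and $v$
have the same vertex and the same type, and at each of them the $r$-side is opposite
to the $p$-side. Using $(\ast)$, then \eqref{sides}, and then $(\ast)$ again, we get
\[
\Delta(v,r,u'')=h(v,r)-h(u',r)=h(u',p)-h(v,p)=\Delta(u,p,v)\le0.
\]
Moreover, $N(v,r,u'')=N(u,p,v)-2$: the count beyond $v$ is unchanged, and the other
count loses $u'$ and $u''$. By induction $[v,r,u'']\in H$, and hence $[u,p,v]\in H$.
\qed

\subsection{Proof of Theorems \ref{main} and \ref{generic}}

The complex $T=\bigoplus_ST_S$ is presilting by Theorem \ref{presilt}. Each $g(T_S)$
is a sum of $g$-vectors of indecomposable direct summands of $T$. Thus
Theorem \ref{sum} gives
\[
\theta=\sum_S\frac{\lambda_S}{2}\,g(T_S)\in C(T)\subseteq|\mathcal F(A)|.
\]
This proves Theorem \ref{generic}. Since generic vectors are dense in $\R^n$,
Theorem \ref{main} follows. \qed

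\end{document}
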